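\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\begin{center}
{\LARGE Bubbles and Wormholes: Nonsingular Networks\\[2mm]
Obeying All the Energy Conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Smooth solutions of the Einstein-Maxwell equations with charged bubbles are
constructed, in which any finite number of Schwarzschild universes of arbitrary
positive masses are joined by traversable wormholes. The solutions obey the
weak, dominant and strong energy conditions, are stably causal, and are timelike
and null geodesically complete. Each wormhole can be crossed in one direction,
and the possible journeys can form any prescribed partial order. It is shown
that no other pattern is possible without closed timelike curves. Indeed, under
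the null energy condition and in the absence of naked singularities, a single
signal from one asymptotic region to another implies that every event of the
first precedes every event of the second. The same argument yields topological
censorship with chronology as the only causality assumption.
\end{abstract}

\vspace{1cm}
\noindent{\bf I. INTRODUCTION}
\medskip

Gluing spacetimes along a thin shell, or bubble, by Israel's junction conditions
\cite{Israel} is the most direct way to produce exact wormhole geometries.
Static wormholes need matter that violates the null energy condition (NEC)
\cite{MT}, and it is natural to ask whether motion helps. Wang and Letelier
\cite{WL} proposed that it does. They joined two Schwarzschild spacetimes of mass
$m$ along a collapsing or expanding bubble, and concluded that the result is a
traversable wormhole obeying the weak and dominant energy conditions (WEC, DEC)
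while its radius is at least $3m$. Their bubble violates the strong energy
condition (SEC), and its tension diverges as the radius approaches $2m$.

The general theorems leave little room for such objects. A dynamic throat that
flares out violates the NEC \cite{HV}, and topological censorship forbids
traversable wormholes in globally hyperbolic, asymptotically flat spacetimes
obeying the NEC \cite{FSW,Gal,CGS}. Galloway and Woolgar \cite{GW} replaced global
hyperbolicity by the absence of naked singularities together with
``$i^0$-avoidance,'' the assumption that no compact set can signal arbitrarily
small neighborhoods of spatial infinity. They also needed the null generic
condition to ensure focusing. They asked whether the first of these extra
assumptions can be weakened, and whether the second can be removed.

Without global hyperbolicity, on the other hand, passages between universes do
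exist. The Reissner-Nordstr\"om (RN) tunnel is the classical one \cite{Carter}. A
charged shell can bounce inside it \cite{shell}, and in the extremal case the
interior of the shell replaces the singularity. Kehle and Unger \cite{KU}
obtained a smooth bounce of this kind with charged Vlasov matter. These models
are spherically symmetric, so their universes form a single chain, and their ends
are charged. Schein and Aichelburg \cite{SA} attached both mouths of an RN tunnel
to one Majumdar-Papapetrou exterior. Their solution obeys the energy conditions,
but has singularities and closed timelike curves (CTC's). Regular black holes with
static cores violate the SEC \cite{Zas}, while the cosmological wormholes of
\cite{MHC} begin at a big bang and are not asymptotically flat.

In this paper we determine exactly which journeys between asymptotic regions, or
{\em ends}, can be made without exotic matter, singularities or CTC's. Say that
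one end {\em signals} another if a future-directed causal curve runs from the
first to the second.

\medskip
\noindent{\bf Theorem 1.} {\em Let $\prec$ be a strict partial order on
$\{1,\dots,N\}$, and let $M_1,\dots,M_N>0$. There is a $C^\infty$ solution of the
Einstein-Maxwell equations with charged matter, with $N$ ends that are exactly
Schwarzschild with masses $M_i$, in which the end $i$ signals the end $j\ne i$ if
and only if $i\prec j$. It is stably causal, timelike and null geodesically
complete, and its curvature invariants are bounded. The matter obeys the WEC, DEC
and SEC everywhere, with or without the electromagnetic contribution.}
\medskip

The spacetime is connected whenever the diagram of the order is. For $N=2$ and
$1\prec2$ it is a wormhole between two Schwarzschild universes, as sought in
\cite{WL}, and it obeys the SEC as well. Conversely, we prove that signalling is a
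strict partial order in {\em every} chronological, null complete spacetime obeying
the NEC (Theorem 2). Thus the list in Theorem 1 is complete. We also answer the two
questions of \cite{GW} for the pointwise NEC and for ends bounded by timelike tubes
(Theorem 3).

The solutions are constructed and their global structure is studied in Sec.~II.
The converse and the censorship theorem are derived in Sec.~III, and the results
are discussed in Sec.~IV. We use $G=c=1$ and the signature $(-+++)$.

\vspace{1cm}
\noindent{\bf II. EXACT SOLUTIONS OF BUBBLES AND WORMHOLE NETWORKS}
\medskip

Let us first explain why the dynamic solutions of \cite{WL} cannot serve as a
starting point. In the notation of that paper, with $z=|\psi|$, they are the
pull-back of the Schwarzschild metric by
\begin{equation}
T=\eps_1\mu_1[A(t-z)+(t+z)]+{\rm const},\qquad R=aV(t-z)+V(t+z)+2m ,
\end{equation}
where $V'(t)=\eps_2\mu_2[1-2m/R_0(t)]$ and $R_0(t)$ is the radius of the bubble.
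The determinant of the $(t,z)$ part of the metric is minus the square of
\begin{equation}
T_{,t}R_{,z}-T_{,z}R_{,t}=2\eps_1\mu_1\,[AV'(t+z)-aV'(t-z)].
\end{equation}
In their collapsing cases, $\eps_2=-1$, $0<a<A$, and $R_0$ decreases from $\infty$
to $2m$. The bracket is then negative at $z=0$ and tends to $a\mu_2>0$ as
$z\to\infty$. In their expanding cases it is again negative at $z=0$ and tends to
$A\mu_2>0$. Therefore, at every $t$, the metric degenerates somewhere on each side
of the bubble. The asymptotic regions are reached only across a fold of the
coordinate map, and existence has to be established by other means.

We shall build the solutions from two kinds of pieces, links and universes, and
then smooth out all the bubbles.

\bigskip
\centerline{\bf A. A bouncing bubble}
\medskip

Consider the extremal RN solution of mass and charge $q>0$,
\begin{equation}\label{RN}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=\Big(1-\frac qr\Big)^2,\qquad
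F=\frac{q}{r^2}\,dr\wedge dt .
\end{equation}
From its maximal extension \cite{Carter} we take three consecutive blocks: I
($r>q$), II ($r<q$) and I$'$ ($r>q$). They are separated by the horizons $H$ and
$H'$. With $dr_*=dr/f$, the advanced time $v=t+r_*$ is regular on
${\rm I}\cup H\cup{\rm II}$, and the retarded time $u=t-r_*$ is regular on
${\rm II}\cup H'\cup{\rm I}'$. The Killing field $\xi=\partial_t$ is future
directed, and is timelike off the horizons.

Place a bubble at $r=R(\tau)$, where $\tau$ is its proper time. We keep the side
$r\ge R$ and fill the inside with flat space, whose time coordinate we call $T$.
The induced metrics agree when
\begin{equation}\label{first}
\dot T=E_0\equiv\sqrt{1+\dot R^2},\qquad \dot v=\frac1{E-\dot R},\qquad
\dot u=\frac1{E+\dot R},\qquad E\equiv\sqrt{f+\dot R^2},
\end{equation}
and Israel's conditions give the surface density $\sigma$ and pressure $p$,
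\begin{equation}\label{second}
4\pi\sigma=\frac{E_0-E}{R},\qquad
4\pi(\sigma+2p)=\frac{\ddot R+f'/2}{E}-\frac{\ddot R}{E_0}.
\end{equation}
A bubble will be called {\em admissible} if
\begin{equation}\label{adm}
\sigma>|p|,\qquad \sigma+2p>0 .
\end{equation}

We begin with the known bounce of charged dust \cite{shell}. Choose $0<m<q$, set
$\delta=q/m-1$ and $R_m=(q+m)/2$, and take
\begin{equation}
E_0=1+\delta\Big(1-\frac{R_m}{R}\Big),\qquad E=E_0-\frac mR .
\end{equation}
One checks that $E_0^2-E^2=1-f$. Also $E$ increases with $R$ and equals
$(q-m)/(q+m)>0$ at $R_m$. The motion is the solution of $\ddot R=E_0\,dE_0/dR$ with
$R(0)=R_m$ and $\dot R(0)=0$. It is smooth, even, strictly convex and unbounded, and
\begin{equation}\label{slow}
\dot R^2\le2\delta+\delta^2,\qquad 0<q\ddot R\le2\delta(1+\delta).
\end{equation}
The right side of the second of Eqs.~(\ref{second}) equals $d(E-E_0)/dR=m/R^2$.
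Hence $\sigma=m/4\pi R^2$ and $p=0$. Since $q/2<R_m<q$, Eq.~(\ref{first}) shows that
the bubble comes from I, crosses $H$ at finite $v$, bounces in II, and enters I$'$
through $H'$ at finite $u$.

To put several such bubbles in one universe we must keep each of them near its own
center. Let $R(\tau_1)=2q$ with $\tau_1>0$, and put $\tau_2=\tau_1+q$. For
$|\tau|\ge\tau_1$ multiply the velocity $\dot R$ by $\chi((|\tau|-\tau_1)/q)$, where
$\chi$ is a fixed smooth nonincreasing function equal to one near $0$ and to zero on
$[1,\infty)$. By Eq.~(\ref{slow}), the new motion satisfies
\begin{equation}
(R/q,\ \dot R,\ q\ddot R)=(2,0,0)+O(\delta^{1/2}),\qquad |\tau|\ge\tau_1 .
\end{equation}
Now $q\sigma$ and $qp$ are continuous functions of these three quantities, and at
$(2,0,0)$ Eq.~(\ref{second}) gives $q\sigma=1/16\pi$ and $p=0$. Thus for small
$\delta$ the bubble is admissible at all times. For $|\tau|\ge\tau_2$ it is at rest
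at a radius $R_1$ with $2q\le R_1<3q$.

Finally, discard the parts $r>4q$ of I and I$'$. What remains will be called a
{\em link}. Its boundary consists of two static tubes at $r=4q$, the {\em entrance}
$\Gamma$ in I and the {\em exit} $\Gamma'$ in I$'$.

\bigskip
\centerline{\bf B. Universes with several mouths}
\medskip

For any smooth positive function $U({\bf x})$, the fields
\begin{equation}\label{MP}
ds^2=-U^{-2}dt^2+U^2d{\bf x}^2,\qquad F=d(U^{-1})\wedge dt
\end{equation}
solve the Einstein-Maxwell equations with static charged dust of density
$\rho=-\Delta U/4\pi U^3$, where $\Delta$ is the flat Laplacian \cite{MPD}. The idea
of attaching RN mouths to such an exterior is due to Schein and Aichelburg
\cite{SA}. We need a $U$ with $\Delta U\le0$ that is exactly spherical near each of
$\nu\le N-1$ mouths, and also far away.

Let ${\bf x}_a=(200Nqa,0,0)$ for $a=1,\dots,\nu$, let $\ell=200N^2q$ and $Q=3\ell$,
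and introduce the harmonic functions
\begin{equation}
U_a=1+\frac{q}{|{\bf x}-{\bf x}_a|},\qquad
W=\frac9{10}+\sum_{a=1}^{\nu}\frac{2q}{|{\bf x}-{\bf x}_a|},\qquad
U_\infty=\frac12+\frac{Q}{|{\bf x}|}.
\end{equation}
We patch them with the regularized minimum of potential theory. Take a smooth convex
$\zeta$ with $\zeta(s)=|s|$ for $|s|\ge1/20$, and put
$X\sqcap Y=\frac12[X+Y-\zeta(X-Y)]$. This equals $\min(X,Y)$ where $|X-Y|\ge1/20$,
and is never less than $\min(X,Y)-1/40$. For harmonic $X$ and $Y$,
\begin{equation}
\Delta(X\sqcap Y)=-\tfrac12\,\zeta''(X-Y)\,|\nabla(X-Y)|^2\le0 .
\end{equation}
Now define
\begin{equation}
U=\begin{cases}
W\sqcap U_a, & |{\bf x}-{\bf x}_a|\le40q,\\
W\sqcap U_\infty, & |{\bf x}|\ge2\ell,\\
W, & \text{elsewhere}.
\end{cases}
\end{equation}
The balls in the first line are disjoint and lie in $|{\bf x}|<\ell$. In the $a$th
ball, with $y=|{\bf x}-{\bf x}_a|$, the other poles contribute less than $1/80$ to
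$W$, so that
\begin{equation}
\frac qy-\frac1{10}\le W-U_a<\frac qy-\frac1{10}+\frac1{80}.
\end{equation}
Hence $U=U_a$ for $y\le5q$, and $U=W$ for $30q\le y\le40q$. For $|{\bf x}|\ge2\ell$
we have $9/10\le W<1$. Hence $U=W$ for $2\ell\le|{\bf x}|\le3\ell$, where
$U_\infty\ge3/2$, and $U=U_\infty$ for $|{\bf x}|\ge12\ell$, where $U_\infty\le3/4$.
It follows that $U$ is smooth and positive away from the poles, and that $\rho\ge0$.

For $y\le5q$ the solution is Eq.~(\ref{RN}) with $r=y+q$. We remove the balls $y<3q$,
and an entrance or an exit of a link can then be attached smoothly to each of the
resulting mouths.

For $|{\bf x}|\ge12\ell$ the solution is extremal RN of charge $Q$, with radius
$r=|{\bf x}|/2+Q$ and time $2t$. We screen this charge by a static bubble at a large
radius $R_2$, outside of which we take the Schwarzschild solution of mass $M>Q$
(screening by a shell was studied, for instance, in \cite{screen}). With
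$f_-=(1-Q/r)^2$ and $f_+=1-2M/r$, Israel's conditions read, at $r=R_2$,
\begin{equation}
4\pi\sigma=\frac{\sqrt{f_-}-\sqrt{f_+}}{r},\qquad
4\pi(\sigma+2p)=\big(\sqrt{f_+}-\sqrt{f_-}\big)' .
\end{equation}
Both right sides equal $(M-Q)/R_2^2+O(R_2^{-3})$. This bubble is therefore admissible
when $R_2$ is large. The static solution so obtained will be called a
{\em universe}.

Given the data of Theorem 1, choose $q$ so small that $Q=600N^2q<\min M_i$. For each
$i$ take a universe of mass $M_i$, with one mouth for each $j$ comparable to $i$. For
each pair $i\prec j$ take a link, and attach its entrance to the universe $i$ and its
exit to the universe $j$.

\bigskip
\centerline{\bf C. Smoothing the bubbles}
\medskip

We now thicken each bubble without losing the energy conditions. The method is in the
spirit of the smoothing of Riemannian corners in \cite{Miao}.

Let $n$ be the Gaussian normal coordinate of a bubble, increasing outward. The inner
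and outer metrics are electrovacuum, and both extend smoothly across $n=0$. We write
them as $g_\pm=dn^2+h_\pm(n)$. Since $h_+(0)=h_-(0)$, we have $h_+-h_-=nk$ with $k$
smooth, and $k_{ab}(0)=2[K_{ab}]$ is twice the jump of the extrinsic curvature. Every
bubble is static outside a compact range of $\tau$, so these coordinates exist on a
layer of uniform width, and all the estimates below are uniform.

Choose a smooth even function $b\ge0$, supported in $[-1,1]$, nondecreasing on
$[-1,0]$, and with $\int b=1$. Let $\varphi(n)$ vanish for $n\le-\eps$ and satisfy
$\varphi''=b(n/\eps)/\eps$. Then $\varphi(n)-n=\varphi(-n)$, and the monotonicity of
$b$ gives
\begin{equation}\label{dom}
0\le\varphi'\le\eps\varphi'',\qquad 0\le\varphi\le\eps^2\varphi'',\qquad (n\le0).
\end{equation}
In the layer $|n|\le\eps$ we replace the fields by
\begin{equation}
g=dn^2+h_-+\varphi k,\qquad F=\frac{Q_-+(Q_+-Q_-)\varphi'}{r^2}\,\omega .
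\end{equation}
Here $Q_\pm$ are the charges seen on the two sides, $r$ is the areal radius of $g$, and
$\omega$ is the area form of the $(n,\tau)$ plane. These fields join smoothly to the
old ones at $n=\pm\eps$. The form $F$ is closed, and its current flows along
$\partial_\tau$. Spherical symmetry is preserved, and so is staticity wherever the
bubble was static.

Consider the components of the Einstein tensor in the orthonormal frame adapted to
$\tau$, $n$ and the spheres. They are smooth functions of the metric and its first two
derivatives. The derivative $\partial_n^2h$ enters only the tangential components,
through the term
\begin{equation}\label{lead}
-\tfrac12\big(\partial_n^2h_{ab}-h_{ab}h^{cd}\partial_n^2h_{cd}\big).
\end{equation}
For $n\le0$, the passage from $g_-$ to $g$ adds $\varphi''k$ to $\partial_n^2h$. All
other changes in the metric, its first two derivatives and the Maxwell stress tensor
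are $O(\varphi+\varphi')$, which is $O(\eps\varphi'')$ by Eq.~(\ref{dom}). Moreover,
inserting $k(0)=2[K]$ for $\partial_n^2h$ in Eq.~(\ref{lead}) gives exactly $8\pi$
times Israel's surface stress tensor. Since $g_-$ is electrovacuum, we find
\begin{equation}\label{Tm}
T^{\rm matter}\equiv\frac{G}{8\pi}-T^{\rm Maxwell}
=\varphi''\,[\,S+O(\eps)\,],\qquad S={\rm diag}(\sigma,0,p,p).
\end{equation}
For $n\ge0$ we have $g=g_++\varphi(-n)k$, and the same argument gives
Eq.~(\ref{Tm}) again.

Let $X=(1,{\bf a})$ and $Y=(1,{\bf a}')$ be causal vectors in this frame. Then
\begin{align}
S(X,Y)&\ge\sigma-|p|,\nonumber\\
\big(S-\tfrac12g\,{\rm tr}S\big)(X,X)&\ge
(1-|{\bf a}|^2)\big(\tfrac12\sigma+p\big)+|{\bf a}|^2(\sigma-|p|).
\end{align}
By Eq.~(\ref{adm}) both right sides have positive lower bounds, which absorb the error
in Eq.~(\ref{Tm}) when $\eps$ is small. Thus the matter in the layers obeys the DEC and
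SEC, and hence the WEC. The same is true of the dust in Eq.~(\ref{MP}) and of any
Maxwell field, and these conditions are preserved under sums.

We fix $\eps$ so small that each layer stays inside its own spherical zone, and that
$q/2<r<4q$ in the layers of the links. The resulting smooth spacetime is made of a
compact set, RN regions with $r>q/2$, static regions with compact spatial sections, and
the Schwarzschild ends. Its curvature invariants are therefore bounded.

\bigskip
\centerline{\bf D. Causal structure}
\medskip

The outer face $n=\eps$ of the layer of a link is a timelike tube that crosses each of
$H$ and $H'$ once. As $u\to+\infty$ at $H$ from the side of I, and $v\to+\infty$ at $H'$
from the side of II, and similarly toward the past, the face meets every radial light
ray of the RN part of the link. Radial rays cross the layer in a bounded range of
$\tau$, and then travel in flat space.

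We may therefore label each point of the link by two numbers. Let $w_+$ be the time $T$
at which the ingoing radial ray through the point reaches the center, and let $w_-$ be
the time at which the outgoing ray through it left the center. Both are continuous and
nondecreasing along future-directed causal curves, and their sum is strictly increasing.

Let $T_1$ be the value of $w_-$ on $H$, and $T_2$ the value of $w_+$ on $H'$. Outside the
layer, $w_+$ and $w_-$ are increasing functions of $v$ and $u$, respectively. As $t$ runs
over the real line on the boundary tubes, they run monotonically over the intervals
\begin{equation}\label{ranges}
\begin{array}{lll}
\Gamma: & w_-\in(-\infty,T_1), & w_+\in(-\infty,T_2),\\[1mm]
\Gamma': & w_-\in(T_1,\infty), & w_+\in(T_2,\infty).
\end{array}
\end{equation}
In particular, no causal curve in the link runs from $\Gamma'$ to $\Gamma$. A timelike
curve from $\Gamma$ to $\Gamma'$ does exist: a traveller enters the bubble while it is
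still at rest in I, waits at the center, and leaves after it has come to rest in I$'$.
This takes a finite proper time. Since the universes are static and spatially connected,
and $\prec$ is transitive, the end $i$ signals the end $j$ exactly when $i\prec j$.

Next we construct a time function. No point of the link has both $w_-\le T_1$ and
$w_+\ge T_2$. Outside the layer this is so because $w_-\le T_1$ only on ${\rm I}\cup H$,
where $w_+<T_2$. From any other point we can move back to the outer face along an ingoing
ray, which preserves $w_+$ and lowers $w_-$. Consequently
\begin{equation}
\lambda=\frac{\max(w_--T_1,0)}{\max(w_--T_1,0)+\max(T_2-w_+,0)}
\end{equation}
is continuous on the link. It is nondecreasing along causal curves, vanishes near $\Gamma$
and equals one near $\Gamma'$. By Eq.~(\ref{ranges}) there are also continuous, strictly
increasing functions $\alpha_\pm$ on the real line such that $\alpha_\pm(w_\pm)$ equals
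$\arctan t$ on $\Gamma$ and $\pi+\arctan t$ on $\Gamma'$.

Number the universes so that $i\prec j$ implies $i<j$. Extend the static time $t$ of each
universe to its Schwarzschild zone, and put
\begin{equation}
\Theta=\begin{cases}
\pi i+\arctan t, & \text{universe } i,\\[1mm]
\pi i+\frac12[\alpha_+(w_+)+\alpha_-(w_-)]+\pi(j-i-1)\lambda, & \text{link } i\to j .
\end{cases}
\end{equation}
Near a boundary tube the second expression is a constant plus
$\frac12[\arctan(t+s)+\arctan(t-s)]$, with $s=r_*(r)-r_*(4q)$. Hence $\Theta$ is $C^1$
across the tubes, with timelike gradient there. It is continuous and strictly increasing
along every future-directed causal curve. The spacetime is therefore stably causal, and in
particular strongly causal \cite{MS}.

\bigskip
\centerline{\bf E. Geodesic completeness}
\medskip

Let $K$ be the compact set that consists, in each link, of the part $|\tau|\le\tau_2$ of
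the layer and of the flat region it encloses between the times $T(-\tau_2)$ and $T(\tau_2)$.
The field $\xi=\partial_t$ extends to a Killing field on the whole complement of $K$. In
the static parts of the layers of the links and inside them it equals
$\sqrt{f(R_1)}\,\partial_\tau$ and $\sqrt{f(R_1)}\,\partial_T$, respectively.

Suppose that a future-inextendible causal geodesic $\gamma$ has an affine parameter $s$
with finite upper limit $s_0$. By strong causality, $\gamma$ eventually leaves every compact
set and does not return (\cite{HE}, Prop.~6.4.7). So we may assume that it avoids $K$, and
then $e=-g(\xi,\dot\gamma)$ is constant.

Call the RN part of a link, including its boundary, a {\em throat}. Outside $K$ and the
throats, $|\xi|$ has a positive lower bound. In a throat, $|\xi|=|1-q/r|$ and
\begin{equation}\label{rad}
\dot r^2=e^2-f\,(\kappa+L^2/r^2)\le e^2,
\end{equation}
where $\kappa=-g(\dot\gamma,\dot\gamma)\ge0$ and $L$ is the angular momentum. Hence $|\xi|$
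changes there at a rate of at most $4e/q$. As $s\to s_0$, only two cases can occur.

\smallskip
{\bf Case $\alpha$):} $|\xi|$ stays bounded away from zero. Then a final segment of $\gamma$
lies in one static region. This is either a block II, or a universe together with the
adjacent static parts of its links. There $\dot t=e/|\xi|^2$ is bounded, and so is $\dot r$
in the Schwarzschild zone. Bounds on $t$, $r$ and $1/|\xi|$ confine $\gamma$ to a compact
set, which is a contradiction.

\smallskip
{\bf Case $\beta$):} $|\xi|\to0$. Then a final segment lies in one throat, and $r\to q$. If
$e=0$, it is part of a horizon generator, on which $v$ or $u$ is an affine parameter because
$f'(q)=0$. If $e>0$, Eq.~(\ref{rad}) gives $\dot r\to-e$ or $\dot r\to e$, and correspondingly
\begin{equation}
\dot v=\frac{\kappa+L^2/r^2}{e-\dot r}\qquad\text{or}\qquad
\dot u=\frac{\kappa+L^2/r^2}{e+\dot r}
\end{equation}
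is bounded. In either event $\gamma$ converges to a point of the maximal RN extension. The
throat is a closed subset of that extension, since the past horizon of I, the future horizon
of I$'$ and $r=0$ are cut off by the bubble. Thus $\gamma$ has an endpoint in our spacetime,
which is again a contradiction.

\smallskip
Reversing time turns the solution into one of the same kind for the opposite order, so past
completeness follows too. This proves Theorem 1.

\vspace{1cm}
\noindent{\bf III. RESTRICTIONS ON GENERAL WORMHOLES}
\medskip

We now consider an arbitrary smooth, time-oriented spacetime with $R_{\mu\nu}k^\mu k^\nu\ge0$
for all null $k$. No symmetry and no causality condition are assumed. Following the
``finite infinity'' approach of \cite{Gal,CGS}, we define an {\em end} to be a closed region
$\A\cong\mathbb R\times S^2\times[0,\infty)$ with the following properties.

\smallskip
(a) On $\partial\A=\mathbb R\times S^2$ the lines are timelike, and the spheres $t={\rm const}$,
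called {\em cuts}, are spacelike. The coordinate $t$ extends to a continuous function on $\A$
that increases strictly along future-directed causal curves in $\A$.

(b) The future- and past-directed null normals of each cut that point out of $\A$ have negative
expansion.

(c) Each point of $\A$ is joined, by future-directed timelike curves in $\A$, to every point of
all sufficiently late cuts and from every point of all sufficiently early cuts.

\smallskip
These hold for the region $r\ge R>2M$ of the Schwarzschild solution. They also hold outside a
large radius in any asymptotically flat region whose metric and first derivatives fall off
uniformly in time. Distinct ends are always taken to be disjoint. As in \cite{GW}, the absence
of naked singularities is expressed in terms of visible geodesics:

\smallskip
(C$^+$) Every future-inextendible null geodesic that starts on the boundary of an end, and
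remains in the closure of $I^-(\Sigma)$ for some cut $\Sigma$, is future complete.

\smallskip
\noindent The time-reversed condition is called (C$^-$). Both follow from null completeness.
Both also follow from global hyperbolicity, since an inextendible geodesic starting at $x$ cannot
then remain in the compact set $J^+(x)\cap J^-(\Sigma)$.

We shall use two standard facts, neither of which needs a causality condition.

\smallskip
(F1) If $C$ is closed, every point of $\partial I^-(C)\setminus C$ is the starting point of a
future-directed null geodesic in $\partial I^-(C)$ that either is inextendible or ends on $C$
(\cite{Wald}, Theorem 8.1.6).

(F2) A future-directed null geodesic that starts on a spacelike surface $S$ and avoids $I^+(S)$
is normal to $S$, and has no focal point of $S$ except possibly at its final endpoint
(\cite{ON}, Theorem 10.51). The time-reversed statement also holds.

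\bigskip
\centerline{\bf A. Signals between two ends}
\medskip

The next lemma adapts the fastest-curve argument of \cite{FSW,Gal,CGS}. Without global
hyperbolicity a fastest signal need not exist, and the lemma identifies the only way in which it
can fail to exist.

\medskip
\noindent{\bf Lemma.} {\em Assume the NEC and} (C$^+$). {\em Let $\A$ and $\B$ be distinct ends,
and let $\Sigma$ be a cut of $\B$. If $P=I^-(\Sigma)$ meets $\A$, then it contains $\A$.}
\medskip

\noindent{\em Proof.} By (c), $P$ meets $\partial\A$, and it is enough to show that it does so at
arbitrarily late times. Suppose instead that $t_0=\sup\{t(x):x\in P\cap\partial\A\}$ is finite, and
let $S$ be the cut $t=t_0$ of $\A$. Since cuts are compact, some $x\in S$ lies in $\overline P$.
Since $P$ is open, it does not meet $S$. Hence $x\in\partial P$ and
\begin{equation}\label{sep}
I^+(S)\cap\overline P=\emptyset,\qquad J^+(S)\cap P=\emptyset .
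\end{equation}
Let $\eta\subset\partial P$ be the geodesic from $x$ given by (F1). By Eq.~(\ref{sep}) and (F2), it
is normal to $S$ and has no focal point of $S$ in its interior.

A timelike curve from a point of $\A$ to $\Sigma$ must cross $\partial\A$, and it does so at a point
of $P$. By (a), therefore, $t\le t_0$ on $P\cap\A$, and by continuity on
$\overline P\cap{\rm int}\,\A$. It follows that $\eta$ cannot point into $\A$ at $x$. By (b), the
expansion $\theta_S$ of the normal congruence of $S$ along $\eta$ is initially negative. The NEC and
the Raychaudhuri equation give $\dot\theta_S\le-\theta_S^2/2$, so a complete $\eta$ would contain a
focal point. By (C$^+$), $\eta$ is not inextendible, and so it ends on $\Sigma$.

Since $\eta$ avoids $P=I^-(\Sigma)$, it is normal to $\Sigma$ and has no focal point of $\Sigma$ in
its interior. It cannot reach $\Sigma$ from inside $\B$, for it would then have crossed $\partial\B$
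at an earlier time, and such points lie in $P$. By (b), the expansion $\theta_\Sigma$ of the normal
congruence of $\Sigma$, measured along the future-directed $\dot\eta$, is positive at $\Sigma$. Both
expansions are nonincreasing along $\eta$. At any interior point $z$ of $\eta$ we thus have
\begin{equation}\label{exp}
\theta_S(z)<0<\theta_\Sigma(z).
\end{equation}

Near $z$ the two congruences form smooth null hypersurfaces, contained in $J^+(S)$ and $J^-(\Sigma)$,
respectively. Write them as $\phi_S=0$ and $\phi_\Sigma=0$, where both functions increase to the future
and $\nabla\phi_S=\nabla\phi_\Sigma=-\dot\eta$ at $z$. Nearby points with $\phi_\Sigma<0$ lie in $P$, so
Eq.~(\ref{sep}) shows that $\phi_\Sigma\ge0$ on $\{\phi_S=0\}$. Hence $\phi_\Sigma-\phi_S$ has a critical
point at $z$, and a local minimum there on this hypersurface. Its Hessian is therefore nonnegative on
vectors orthogonal to $\dot\eta$. Each expansion is minus the trace of the corresponding Hessian over two
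orthonormal spacelike vectors orthogonal to $\dot\eta$. Thus $\theta_S(z)\ge\theta_\Sigma(z)$, which
contradicts Eq.~(\ref{exp}). \hfill$\Box$

\medskip
\noindent{\bf Theorem 2.} {\em Assume the NEC,} (C$^+$) {\em and} (C$^-$). {\em If $\A$ signals $\B$, then
every event of $\A$ chronologically precedes every event of $\B$. If $\B$ also signals $\A$, every event of
both ends lies on a CTC. In a chronological spacetime, signalling is a strict partial order on the ends.}
\medskip

\noindent{\em Proof.} By (c), the past of a late cut $\Sigma$ of $\B$ meets $\A$. By the Lemma it contains
$\A$. Given $x\in\A$, choose a cut $S$ of $\A$ contained in $I^+(x)$. Since $S\subset I^-(\Sigma)$, the set
$I^+(S)$ meets $\B$. The time-reversed Lemma gives $\B\subset I^+(S)\subset I^+(x)$. The other two assertions
follow by concatenating timelike curves. \hfill$\Box$

\medskip
Together with Theorem 1, this shows that the signalling relations among finitely many ends of chronological,
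null complete spacetimes are precisely the strict partial orders. The answer is the same whether one requires
only the NEC or all the energy conditions.

\bigskip
\centerline{\bf B. Handles in one universe}
\medskip

It remains to consider wormholes with both mouths in the same universe. These are detected by the fundamental
group of the domain of outer communications $D=I^+(\A)\cap I^-(\A)$, which is a connected open set containing
$\A$.

\medskip
\noindent{\bf Theorem 3.} {\em Assume the NEC and} (C$^+$). {\em If no CTC meets the end $\A$, then $D$ is
simply connected. If} (C$^-$) {\em also holds, it is enough that a single event of $\A$ lie on no CTC.}
\medskip

\noindent{\em Proof.} We use the covering argument of \cite{Gal}, after enlarging $D$ for the same purpose as
in \cite{GW}. Let $\Phi_s$ be the flow of a complete future-directed timelike vector field, and let
$O=\bigcup_s\Phi_s(D)$. A timelike curve with both endpoints in $D$ lies in $D$. Hence the open set
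$Z=\{(z,s)\in O\times\mathbb R:\Phi_s(z)\in D\}$ has nonempty intervals as its fibers over $O$. A partition of
unity gives a continuous section, and a linear homotopy in the fibers shows that $Z\to O$ is a homotopy
equivalence. The map $(z,s)\mapsto(\Phi_s(z),s)$ identifies $Z$ with $D\times\mathbb R$. It follows that the
inclusion $D\subset O$ is a homotopy equivalence.

Let $\tilde O$ be the universal cover of $O$. The preimage $\tilde D$ of $D$ is connected, and the preimage of
$\A$ consists of disjoint ends $\A_\alpha$, one for each element of $\pi_1(D)$.

The cover inherits (C$^+$). Indeed, a geodesic of the kind considered in that condition projects to a geodesic
in $I^+(\A)\cap\overline{I^-(\Sigma)}$, for some cut $\Sigma$ of $\A$, that is inextendible in $O$. If the
projection had a future endpoint $z$ in the full spacetime, $z$ would lie in the same set. Then
$\Phi_{-s}(z)\in D$ for small $s>0$, so that $z\in O$, which is impossible. The projection is thus inextendible
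in the full spacetime, and hence complete. In the same way the cover inherits (C$^-$) when it holds.

Every point of $\tilde D$ lies in some $I^+(\A_\alpha)\cap I^-(\A_\beta)$. If no $\A_\alpha$ signals another,
the nonempty open sets $I^+(\A_\alpha)\cap I^-(\A_\alpha)$ are disjoint and their union is $\tilde D$. There is
then only one of them, and $\pi_1(D)$ is trivial.

Otherwise some $\A_\alpha$ signals some $\A_\beta$ with $\beta\ne\alpha$. By the Lemma, $\A_\alpha$ lies in the
past of a cut of $\A_\beta$. Projecting, we get $\A\subset I^-(\Sigma)$ for a cut $\Sigma$ of $\A$. By (c) and
the compactness of $\Sigma$, a sufficiently late point $x\in\partial\A$ has $\Sigma\subset I^-(x)$. This $x$ lies
on a CTC. If (C$^-$) also holds, Theorem 2 shows that for every $x\in\A$ the lift of $x$ to $\A_\alpha$ precedes
its lift to $\A_\beta$. Hence every $x\in\A$ lies on a CTC. \hfill$\Box$

\medskip
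Theorem 3 differs from that of \cite{GW} in two ways: $i^0$-avoidance is replaced by chronology in the end, and
no generic condition is used. On the other hand, we use the pointwise NEC and a timelike tube, whereas \cite{GW}
works with a conformal boundary and also allows averaged energy conditions. The theorem shows that CTC's through
every exterior point, which were found in the example of \cite{SA}, must occur for any traversable handle that
obeys the NEC and has no naked singularity.

The hypothesis on singularities cannot be dropped. The double cover of Minkowski space branched over a static
ring \cite{ring} is flat and chronological, and can be crossed in both directions, but its ring is a naked
singularity.

\vspace{1cm}
\noindent{\bf IV. CONCLUSIONS AND DISCUSSIONS}
\medskip

By combining bouncing charged bubbles with static charged dust, we have obtained smooth wormholes between any
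finite number of Schwarzschild universes. They satisfy the weak, dominant and strong energy conditions, and have
neither incomplete causal geodesics nor causality violations. Thus the main conclusion of \cite{WL}, that
time-dependent wormholes can do without exotic matter, is true in a stronger form, although the dynamic metrics
given there are degenerate and do not establish it.

The unusual features of our solutions are forced by Theorems 2 and 3. Consider any wormhole in a chronological
spacetime that obeys the NEC and has no naked singularity. It must lead to a different universe, and there is no
way back. Its entrance is therefore a black hole for the first end, and its exit is a white hole for the second.
Moreover, if it can be used at all, it can be used from every event of the first end to every event of the second.
Such a wormhole can be neither opened nor closed at a finite time.

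Several questions are left open. The stresses in the layers have been read off from the geometry, and we have not
derived them from a fixed equation of state. The solutions contain extremal horizons and are not globally
hyperbolic, and we make no claim about their stability. Finally, Theorems 2 and 3 have been proved for smooth
metrics and the pointwise NEC, and their extension to thin shells and to averaged energy conditions remains to be
studied.

\end{document}
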